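# Concentration inequalities for the Ising model via positive association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Collet, Külske and Redig proved moment and stretched-exponential concentration inequalities for the plus phase of the low-temperature Ising model. We give a short proof of their theorem which needs neither couplings nor martingales. The FKG inequality reduces an arbitrary local function to a linear one, and the linear one is controlled by the Peierls estimate for a single contour. The constants are explicit, and the method also yields the optimal tail exponent $2(d-1)/d$.

## 1 Introduction

Concentration inequalities bound the fluctuations of a function $g$ of many random variables in terms of its variations $\delta_x g$ in the individual variables. For Gibbs random fields, C. Külske [11] obtained Gaussian bounds under Dobrushin's uniqueness condition. J.-R. Chazottes, S. Gallo and D. Takahashi [5] recently reached the whole uniqueness regime of the Ising model by means of finitary codings. When phases coexist, Gaussian bounds fail. The theorem of J.-R. Chazottes, P. Collet, C. Külske and F. Redig [3, Theorem 9] provides a substitute: in the low-temperature plus phase, $(g-\mathbb E g)/\|\delta g\|_2$ has uniformly bounded moments, and tails of order at most $\exp(-ct^\varrho)$ for some unspecified $\varrho=\varrho(\beta)<1$. Many applications are given in [4].

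The only proof we know is that of [3]. It bounds martingale differences by a random coupling matrix, applies the Burkholder–Gundy inequality, and passes from moments to Orlicz norms. The martingale requires conditioning on a large configuration, which may be unfavorable to the plus phase. The decay of the coupling matrix is therefore a delicate matter, and it is imported from the work of C. Maes, F. Redig, S. Shlosman and A. Van Moffaert [14] on large deviations along paths.

Our aim is to prove this theorem without meeting that difficulty. There are three steps. Positive association replaces $g$ by a weighted count $N$ of minus spins (Theorem 1). The Laplace transform of $N$ is bounded through the mean size of a minus cluster in a weak external field (Theorem 2). Peierls' argument bounds that mean size (Proposition 2). Apart from the existence of the plus phase, the only results quoted in this proof are the FKG and Loomis–Whitney inequalities.

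We obtain the theorem of [3] for every $\varrho\le 1$ and every $\beta\ge\log(32d)$. A truncation then raises the exponent to $2(d-1)/d$, which cannot be improved.

Several ingredients are classical. Comparing $g$ with a linear function $N$ such that $N\pm g$ are monotone goes back to J. Lebowitz [12] and C. Newman [16], who applied it to covariances and characteristic functions. Bounding covariances by connection probabilities is a standard idea, see [9]. Covariances of tilted measures are used to study Lipschitz functions in [6], and Peierls' argument in an inhomogeneous field appears in [2]. We have not found the form of the comparison given in Theorem 1, or its use in the coexistence region, in the literature.

Section 2 contains the two general inequalities, and Section 3 applies them to the Ising model at high and at low temperature. The abstract coupling bounds of [3] are not used. For completeness, an appendix derives the basic ones by known arguments.

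## 2 Main results

Let $d\ge2$ and $\Omega=\{-1,+1\}^{\mathbb Z^d}$. A function $g:\Omega\to\mathbb R$ is *local* if it depends on finitely many spins. Writing $\sigma^x$ for $\sigma$ with the spin at $x$ flipped, we put
$$
\delta_xg=\sup_\sigma|g(\sigma^x)-g(\sigma)|,\qquad \|\delta g\|_q=\Big(\sum_x(\delta_xg)^q\Big)^{1/q}.
$$
Note that $\|\delta g\|_d\le\|\delta g\|_2$. Whenever we divide by these norms, $g$ is assumed non-constant.

Let $n_x=\mathbf 1\{\sigma_x=-1\}$. To a local function $g$ we attach the linear function
$$
N=\sum_x\delta_xg\;n_x .
$$

### 2.1 Positive association: reduction to a linear function

We call a function *increasing* if it does not decrease when a plus spin is turned into a minus spin. A probability measure is *positively associated* if $\mathbb E[fh]\ge\mathbb Ef\,\mathbb Eh$ for all increasing local functions $f,h$. The same inequality then holds for two decreasing functions, and the reverse one holds when $f$ is increasing and $h$ is decreasing.

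**Theorem 1.** *If $\mathbb P$ is positively associated, then for every local function $g$,*
$$
\mathbb E\,e^{g-\mathbb Eg}\le\mathbb E\,e^{N}\;\mathbb E\,e^{-N}. \tag{1}
$$

*Proof.* Turning the spin at $x$ from plus to minus raises $N$ by $\delta_xg$ and changes $g$ by at most $\delta_xg$. Hence $u=(N+g)/2$ and $v=(N-g)/2$ are increasing. Since $g=u-v$ and $N=u+v$, positive association gives
$$
\mathbb Ee^{g}\,\mathbb Ee^{-g}
\le\big(\mathbb Ee^{u}\,\mathbb Ee^{-v}\big)\big(\mathbb Ee^{v}\,\mathbb Ee^{-u}\big)
=\big(\mathbb Ee^{u}\,\mathbb Ee^{v}\big)\big(\mathbb Ee^{-u}\,\mathbb Ee^{-v}\big)
\le\mathbb Ee^{N}\,\mathbb Ee^{-N}.
$$
Finally, $e^{-\mathbb Eg}\le\mathbb Ee^{-g}$ by Jensen's inequality. ∎

### 2.2 Minus clusters: a bound on the Laplace transform

Fix $\beta\ge0$, a local function $g$, and a finite cube $\Lambda$ containing the sites on which $g$ depends. For $s\in\mathbb R$, let $\mathbb P_s$ be the probability measure on configurations equal to $+1$ outside $\Lambda$ given by
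$$
\mathbb P_s(\sigma)\propto\exp\Big(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+sN(\sigma)\Big).
$$
The sum runs over the nearest-neighbor bonds meeting $\Lambda$. Thus $\mathbb P_0$ is the Ising measure with plus boundary condition, and $\mathbb P_s$ is the same measure in the external field $-s\,\delta_xg/2$.

The FKG inequality [7], [8, Theorem 3.21] states that a finite-volume ferromagnetic Ising measure is positively associated, for any boundary condition and any site-dependent field. In particular, it applies to every $\mathbb P_s$.

Let $M_x$ be the connected component of $x$ in the set of minus spins, with $M_x=\emptyset$ if $\sigma_x=+1$.

**Theorem 2.** *Suppose that $\mathbb E_s|M_x|\le\kappa$ for all $x$ and all $|s|\le1$. Then*
$$
\mathbb E_0\,e^{g-\mathbb E_0g}\le e^{\kappa\|\delta g\|_2^2}.
$$

*Proof.* We first show that
$$
\operatorname{Cov}_s(n_x,n_y)\le\mathbb P_s(y\in M_x). \tag{2}
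$$
Let $M$ be a non-empty possible value of $M_x$ with $y\notin M$, and let $B$ be the set of sites outside $M$ having a neighbor in $M$. The event $\{M_x=M\}$ says that $\sigma\equiv-1$ on $M$ and $\sigma\equiv+1$ on $B$. Given the spins on $B$, those in $M$ are independent of all the others. Hence
$$
\mathbb P_s(n_y=1\mid M_x=M)=\mathbb P_s(n_y=1\mid\sigma\equiv+1\text{ on }B)\le\mathbb P_s(n_y=1),
$$
where the inequality is FKG. Multiplying by $\mathbb P_s(M_x=M)$ and summing over $M$, we get
$$
\mathbb P_s(n_x=n_y=1,\ y\notin M_x)\le\mathbb P_s(n_x=1)\,\mathbb P_s(n_y=1),
$$
which implies (2).

The right-hand side of (2) is symmetric in $x$ and $y$. Using $ab\le(a^2+b^2)/2$, we obtain, for $|s|\le1$,
$$
\operatorname{Var}_sN\le\sum_{x,y}\delta_xg\,\delta_yg\;\mathbb P_s(y\in M_x)\le\sum_x(\delta_xg)^2\,\mathbb E_s|M_x|\le\kappa\|\delta g\|_2^2 .
$$
The function $\varphi(s)=\log\mathbb E_0e^{sN}$ satisfies $\varphi(0)=0$ and $\varphi''(s)=\operatorname{Var}_sN$. By Theorem 1 and Taylor's formula,
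$$
\log\mathbb E_0e^{g-\mathbb E_0g}\le\varphi(1)+\varphi(-1)=\int_{-1}^1(1-|s|)\,\varphi''(s)\,ds\le\kappa\|\delta g\|_2^2. \qquad ∎
$$

**Remark 1.** The conditioning in this proof reduces to a layer of plus spins, which can only help the plus phase. This is why no estimate on unfavorable configurations is needed.

## 3 Examples

### 3.1 The high-temperature Ising model

This subsection is not needed later. It shows that Theorem 1 also recovers, with an explicit constant, the Gaussian bound of [5] for the Ising model.

Let $\beta$ be smaller than the critical value $\beta_c$. The unique zero-field Gibbs measure is positively associated, and $\chi=\sum_y\mathbb E[\sigma_0\sigma_y]$ is finite [1]. Newman's inequality [15] states that $\mathbb Ee^{\pm X}\le e^{\mathbb EX^2/2}$ for every finite linear combination $X$ of spins with non-negative coefficients.

**Proposition 1.** *For $\beta<\beta_c$ and every local $g$, we have $\mathbb Ee^{g-\mathbb Eg}\le\exp(\chi\|\delta g\|_2^2/4)$.*

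*Proof.* Let $X=\frac12\sum_x\delta_xg\,\sigma_x$. Since $N+X$ is constant, the right-hand side of (1) equals $\mathbb Ee^X\,\mathbb Ee^{-X}\le e^{\mathbb EX^2}$. Moreover $\mathbb EX^2\le\chi\|\delta g\|_2^2/4$. ∎

### 3.2 The low-temperature Ising model

From now on, $\mathbb P=\mathbb P_\beta^+$ is the plus phase, that is, the weak limit of the measures $\mathbb P_0$ as $\Lambda\uparrow\mathbb Z^d$. We set $\beta_0=\log(32d)$, which is larger than $\beta_c$.

For $0<\varrho\le1$, let $h_\varrho=((1-\varrho)/\varrho)^{1/\varrho}$ and
$$
\Phi_\varrho(z)=e^{(|z|+h_\varrho)^\varrho}-e^{h_\varrho^\varrho},\qquad
\|Z\|_{\Phi_\varrho}=\inf\{\lambda>0:\mathbb E\,\Phi_\varrho(Z/\lambda)\le1\}.
$$
The function $\Phi_\varrho$ is convex and vanishes at $0$. The following statement contains Theorem 9 of [3].

**Theorem 3.** *Let $d\ge2$ and $\beta\ge\beta_0$. Then*
$$
\mathbb E\,e^{g-\mathbb Eg}\le e^{\|\delta g\|_2^2}\qquad\text{for every local } g\text{ with }\|\delta g\|_d\le1. \tag{3}
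$$
*Consequently, the following hold for every local function $g$ and every $t>0$.*

- *For all $p\in\mathbb N$, with $C_p=2e\,(2p)!$,*
$$
\mathbb E\big[(g-\mathbb Eg)^{2p}\big]\le C_p\|\delta g\|_2^{2p},\qquad
\mathbb P\{|g-\mathbb Eg|>t\}\le C_p\frac{\|\delta g\|_2^{2p}}{t^{2p}} .
$$
- *For all $0<\varrho\le1$, with $K_\varrho=2e^{2+h_\varrho}$,*
$$
\|g-\mathbb Eg\|_{\Phi_\varrho}\le K_\varrho\|\delta g\|_2,\qquad
\mathbb P\{|g-\mathbb Eg|>t\}\le4\exp\Big(-\frac{t^\varrho}{2\|\delta g\|_2^\varrho}\Big).
$$

*Proof.* By Proposition 2 below, Theorem 2 applies with $\kappa=1$ in every large cube. Since $g$ is local, letting $\Lambda\uparrow\mathbb Z^d$ gives (3).

For the consequences, normalize $\|\delta g\|_2=1$ and put $Z=g-\mathbb Eg$. Then $\|\delta g\|_d\le1$, so (3) applies to $g$ and to $-g$, and
$$
\mathbb E\,e^{|Z|}\le2e .
$$
The first item follows from $z^{2p}\le(2p)!\,e^{|z|}$ and Markov's inequality.

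Since $r^\varrho\le1+r$ for $r\ge0$, we have $\mathbb E\,\Phi_\varrho(Z)\le e^{1+h_\varrho}\,\mathbb Ee^{|Z|}\le K_\varrho$. Convexity then gives $\mathbb E\,\Phi_\varrho(Z/K_\varrho)\le1$. Finally, for $t\ge2$ we have $\mathbb P\{|Z|>t\}\le2e^{1-t}\le2e^{-t^\varrho/2}$, while for $t<2$ the claimed tail bound exceeds $1$. ∎

It remains to carry out Peierls' argument [17] in the presence of the field.

**Proposition 2.** *If $\beta\ge\beta_0$ and $\|\delta g\|_d\le1$, then $\mathbb E_s|M_x|\le1$ for all $x$ and all $|s|\le1$.*

*Proof.* Call a finite non-empty set $V\subset\mathbb Z^d$ a *droplet* if both $V$ and its complement are connected. Let $\partial V$ be the set of bonds joining $V$ to its complement. We use two classical facts about droplets with $|\partial V|=k$, whose proofs are recalled after this one:

- **(a)** $|V|\le k^{d/(d-1)}\le k^2$.
- **(b)** At most $k^2(6d)^{2k}$ such droplets contain a given site.

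If $\sigma_x=-1$, let $V_x$ be the union of $M_x$ and the finite components of its complement. This is a droplet, and it is contained in the cube $\Lambda$. Every bond of $\partial V_x$ joins a site of $M_x$ to a plus spin.

Fix a droplet $V\subset\Lambda$ with $|\partial V|=k$. On the event $\{V_x=V\}$, flipping all the spins in $V$ raises $\beta\sum\sigma_y\sigma_z$ by $2\beta k$. By Hölder's inequality and (a), it changes $sN$ by at most
$$
\sum_{y\in V}\delta_yg\le\|\delta g\|_d\,|V|^{(d-1)/d}\le k .
$$
The flip is injective, so $\mathbb P_s(V_x=V)\le e^{(1-2\beta)k}$. Using $|M_x|\le|V_x|$, (a), (b) and $k^4\le5^k$, we conclude that
$$
\mathbb E_s|M_x|\le\sum_{k\ge1}k^4(6d)^{2k}e^{(1-2\beta)k}\le\sum_{k\ge1}\big(180\,d^2e^{1-2\beta}\big)^k\le\sum_{k\ge1}2^{-k}=1,
$$
because $e^{2\beta}\ge1024\,d^2$ and $180e<512$. ∎

*Proof of (a) and (b).* Let $\pi_i$ be the projection along the $i$-th coordinate axis. The Loomis–Whitney inequality [13] states that $|V|^{d-1}\le\prod_{i=1}^d|\pi_iV|$. Every line parallel to an axis that meets $V$ contains a bond of $\partial V$, so $|\pi_iV|\le k$. This proves (a).

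For (b), call two bonds adjacent if they are sides of a common unit square. Each bond is adjacent to fewer than $6d$ others. We check, following [19], that $\partial V$ is connected for this relation.

Otherwise, split $\partial V$ into non-empty parts $E,E'$ such that no square has sides in both. Every square has an even number of sides in $\partial V$, hence an even number in $E$. Every cycle of $\mathbb Z^d$ is a sum of squares modulo 2, so it too has an even number of bonds in $E$. Now take one bond of $E$ and one of $E'$, and join their endpoints by a path in $V$ and a path in its complement. The resulting cycle has exactly one bond in $E$, a contradiction.

If $x\in V$, then by (a) the set $\partial V$ contains one of the first $k^2$ bonds of the ray from $x$ in the first coordinate direction. A connected set of $k$ bonds containing a given bond is the range of a walk of $2(k-1)$ steps starting from that bond: go around a spanning tree. There are at most $(6d)^{2k}$ such walks. Since $\partial V$ determines $V$, (b) follows. ∎

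### 3.3 The optimal exponent

Theorem 3 is now proved. Its consequences used (3) only through $\|\delta g\|_d\le\|\delta g\|_2$. Keeping the two norms apart gives more.

**Theorem 4.** *Let $d\ge2$ and $\beta\ge\beta_0$. For every local $g$ and every $t>0$,*
$$
\mathbb P\{|g-\mathbb Eg|\ge t\}\le2\exp\Big(-\min\Big\{\frac{t^2}{4\|\delta g\|_2^2},\ \frac{t}{2\|\delta g\|_d}\Big\}\Big) \tag{4}
$$
*and*
$$
\mathbb P\{|g-\mathbb Eg|\ge t\}\le3\exp\Big(-\Big(\frac{t}{4\|\delta g\|_2}\Big)^{2(d-1)/d}\Big). \tag{5}
$$
*No bound of the form (5) holds with a larger exponent, whatever the constants.*

*Proof.* Apply (3) to $\pm\lambda g$ with $\lambda=\min\{t/(2\|\delta g\|_2^2),\,1/\|\delta g\|_d\}$. Markov's inequality bounds each tail by $\exp(-\lambda t+\lambda^2\|\delta g\|_2^2)\le e^{-\lambda t/2}$. This is (4).

For (5), normalize $\|\delta g\|_2=1$ and write $t=4r$. We may assume $r\ge1$, since otherwise the bound exceeds $1$. Let $f$ be obtained from $g$ by freezing to $+1$ the spins in $S=\{x:\delta_xg>1/r\}$. Then
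$$
|g-f|\le\sum_{x\in S}\delta_xg\le r,\qquad\|\delta f\|_2\le1,\qquad\|\delta f\|_d\le r^{-(d-2)/d}.
$$
Thus $|g-\mathbb Eg|\ge4r$ implies $|f-\mathbb Ef|\ge2r$. By (4), the latter event has probability at most $2\exp(-r^{2(d-1)/d})$.

For optimality, take $g=\sum_{x\in Q}\sigma_x$, where $Q$ is a cube containing $L^d$ sites. Then $\mathbb Eg=mL^d$ with $m=\mathbb E\sigma_0>0$. Since $g\le L^d$, we have $\mathbb P\{g\ge0\}\ge m$. Flipping the spins in $Q$ maps $\{g\ge0\}$ onto $\{g\le0\}$, and in any finite volume containing $Q$ it changes probabilities by a factor at most $e^{2\beta|\partial Q|}$. Therefore
$$
\mathbb P\{|g-\mathbb Eg|\ge mL^d\}\ge m\,e^{-4d\beta L^{d-1}}.
$$
Here $mL^d/\|\delta g\|_2=mL^{d/2}/2$. Letting $L\to\infty$, any admissible exponent $\varrho$ must satisfy $\varrho d/2\le d-1$. ∎

**Remark 2.** For the magnetization of a cube, $\|\delta g\|_d=2L$. Hence (4) gives Gaussian tails on the scale $L^{d/2}$, and the correct surface order $e^{-cL^{d-1}}$ on the scale $L^d$.

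## Appendix: the coupling bounds

The Gaussian, variance and moment bounds of [3, Theorems 1–3, 5, 6] require no monotonicity. We claim no novelty for the following derivation. It is the argument of [3], with the Burkholder–Gundy inequality replaced by an elementary inequality found in [18].

Let $\sigma_1,\sigma_2,\dots$ take values in a finite set; for a random field, enumerate the sites. Let $g$ depend on finitely many of them, and let $\delta_jg$ be its maximal change when only $\sigma_j$ is modified. For each $i$, each past $\sigma_{<i}$ and each pair of possible values $a,b$ of $\sigma_i$, fix a coupling of the laws conditioned on $(\sigma_{<i},a)$ and on $(\sigma_{<i},b)$. Let $D^\sigma_{ij}$ be the maximum over $a,b$ of the probability that the two copies differ at $j$. Put $\overline D_{ij}=\sup_\sigma D_{ij}^\sigma$ and $\mathcal D^{(q)}_{ij}=\|D^\sigma_{ij}\|_{L^q}$. Then, for $t>0$ and even $q\ge2$,
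$$
\mathbb P\{|g-\mathbb Eg|\ge t\}\le2\exp\Big(-\frac{2t^2}{\|\overline D\,\delta g\|_2^2}\Big),\qquad
\|g-\mathbb Eg\|_{L^q}\le\sqrt{q-1}\;\|\mathcal D^{(q)}\delta g\|_2 .
$$
The statements in [3] follow on taking operator norms.

*Proof.* We have $|g(\omega)-g(\omega')|\le\sum_j\delta_jg\,\mathbf 1\{\omega_j\ne\omega'_j\}$. Integrating against the couplings shows that, given $\sigma_{<i}$, the centered variable $W_i=\mathbb E[g\mid\sigma_{\le i}]-\mathbb E[g\mid\sigma_{<i}]$ lies in an interval of length $(D^\sigma\delta g)_i$.

Hoeffding's lemma [10] states that a centered variable $W$ lying in an interval of length $\ell$ satisfies $\mathbb Ee^{\lambda W}\le e^{\lambda^2\ell^2/8}$. Successive conditioning gives $\mathbb Ee^{\lambda(g-\mathbb Eg)}\le\exp(\lambda^2\|\overline D\,\delta g\|_2^2/8)$, and the first bound follows from Markov's inequality.

Next, let $X,Y$ be bounded, with $X$ not almost surely zero and $\mathbb E[Y\mid X]=0$. The function $\psi(s)=\|X+sY\|_{L^q}^2$ is positive, $\psi'(0)=0$, and Hölder's inequality gives
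$$
\psi''(s)\le2(q-1)\,\|X+sY\|_{L^q}^{2-q}\;\mathbb E\big[(X+sY)^{q-2}Y^2\big]\le2(q-1)\|Y\|_{L^q}^2 .
$$
Hence $\|X+Y\|_{L^q}^2\le\|X\|_{L^q}^2+(q-1)\|Y\|_{L^q}^2$, which is also true for $X=0$. Apply this to the successive partial sums of the $W_i$, and use Minkowski's inequality in the form $\|W_i\|_{L^q}\le(\mathcal D^{(q)}\delta g)_i$. ∎
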